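\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pt}{\mathrm{pt}}
\begin{document}

\title{Topology of conifold transitions of $\CP^1$--bundles\\ along arbitrary Lagrangian 3--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
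\maketitle

\begin{abstract}
Jiang found the diffeomorphism types of the conifold transitions of a $\CP^1$--bundle along a canonical Lagrangian 3--sphere, that is, one given by an explicit local model. We find them along every Lagrangian 3--sphere, for Thurston forms with sufficiently small fibres over any simply--connected symplectic 4--manifold. The two transitions are either Jiang's pair, or a blowup along a 2--sphere and its flop. For bases with $b_2\ge3$ this gives a dichotomy. If the total space is spin, only Jiang's pair occurs, for every form in the deformation class. Otherwise a generic form with small fibres has transitions of infinitely many diffeomorphism types.

\begin{description}
\item[2020 Mathematics subject classification:] 57R17 (53D12, 53D45)
\item[Key words and phrases:] conifold transitions, $\CP^1$--bundles, Lagrangian spheres, Gromov--Witten invariants
\end{description}
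\end{abstract}

\section{Introduction}

Throughout, $(N,\omega_N)$ is a closed simply--connected symplectic 4--manifold, $E$ is a rank two complex vector bundle over $N$, and $\pi:X=\PP(E)\to N$ is its projectivization, with fibre class $F$. We regard $H^*(N)$ as a subring of $H^*(X)$ and identify classes of top degree with numbers.

A nullhomologous Lagrangian 3--sphere in a symplectic 6--manifold can be traded for a symplectic 2--sphere in two ways. These are the conifold transitions of Smith, Thomas and Yau \cite{STY}. Their first examples came from the graph of the Hopf map in $B^4\times\CP^1$, and were studied further by Smith and Thomas \cite{ST} and by Corti and Smith \cite{CS}. Jiang \cite{Ji} called a Lagrangian sphere in a $\CP^1$--bundle \textsl{canonical} if it has this form in a local trivialization. He or she who wishes to compute its transitions can do so locally, and \cite[Theorem 1.1]{Ji} identifies them as
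\[
\PP(E_1)\qquad\text{and}\qquad \PP(E_2)\sharp\overline{\CP^3}.
\]
Here $E_1\to N\sharp\overline{\CP^2}$ and $E_2\to N$ are the bundles with
\[
c_1(E_1)=c_1(E)+e,\qquad c_1(E_2)=c_1(E),\qquad c_2(E_1)=c_2(E_2)=c_2(E)-1,
\]
and $e$ is the exceptional class.

Since $H_3(X)=0$, every Lagrangian 3--sphere in $X$ has two symplectic conifold transitions. We know of no earlier determination of them for spheres that are not assumed canonical. Floer theory restricts the existence of Lagrangian spheres in products with $\CP^n$ \cite{B}, and the diffeomorphism types of algebraic Mori fibre spaces are studied in \cite{HSY}, but these results do not describe how a Lagrangian sphere is embedded. Our aim is to remove the word ``canonical''.

A \textsl{Thurston form} on $X$ is $\omega_E+\lambda\pi^*\omega_N$, where $\omega_E$ is a closed 2--form positive on the fibres and $\lambda$ is large \cite[Theorem 6.3]{McS}. Call a symplectic form $\omega$ \textsl{standard} if it is joined to these by a path of symplectic forms. Write $c_1=c_1(X)$. As $c_1(F)=2$, we have
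\begin{equation}\label{eta}
[\omega]=\tfrac12\omega(F)\,c_1+\eta\qquad\text{with }\eta\in H^2(N;\mathbb R).
\end{equation}
We say that $\omega$ has \textsl{small fibres} if it is standard and $\eta$ is represented by a form joined to $\omega_N$ by a path of symplectic forms. This is an open condition. Put
\[
\cA(\omega)=\{A\in H_2(X)\mid c_1(A)=1,\ 0<\omega(A)\le\tfrac12\omega(F)\}.
\]
If $c_1(A)=1$, an embedded 2--sphere in the class $-A$ has a neighbourhood diffeomorphic, preserving orientation, to $\cO(-1)\oplus\cO(-2)$. Let $X_A$ be the blowup of $X$ along it. The negative section of the exceptional divisor has normal bundle $\cO(-1)^{\oplus2}$. Let $X_A'$ be the flop of $X_A$ along this section.

\begin{theorem}\label{mt}
Let $\omega$ be a standard form on $X=\PP(E)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\omega$ has small fibres and $b_2(N)\ge2$;
\item[(b)] $\omega$ has small fibres and $\cA(\omega)=\emptyset$;
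\item[(c)] $X$ is spin and $b_2(N)\ge3$.
\end{itemize}
Then the two conifold transitions of $X$ along any Lagrangian 3--sphere are diffeomorphic
\begin{itemize}
\item[(i)] either to $\PP(E_1)$ and $\PP(E_2)\sharp\overline{\CP^3}$,
\item[(ii)] or to $X_A$ and $X_A'$ for some $A\in\cA(\omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
For every $N$ and $E$, the theorem applies to all Thurston forms with $\lambda$ large enough, such as those of \cite[Lemma 2.2]{Ji}. Indeed $\eta=\eta_0+\lambda[\omega_N]$, so they have small fibres. If $b_2(N)=1$ they satisfy (b), because a class with $c_1(A)=1$ has $\pi_*A\ne0$ and $\omega(A)=\frac12\omega(F)+\eta(\pi_*A)$. For example, (b) holds for product forms on $\CP^2\times\CP^1$ in which a line has area at least $2\omega(F)$.
\end{remark}

Alternative (ii) cannot be dropped (Lemma \ref{exist}). We obtain the following dichotomy.

\begin{corollary}\label{mc}
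Let $b_2(N)\ge3$.
\begin{itemize}
\item[(1)] If $w_2(E)=w_2(N)$, then for every standard form and every Lagrangian 3--sphere the transitions are diffeomorphic to $\PP(E_1)$ and $\PP(E_2)\sharp\overline{\CP^3}$.
\item[(2)] If $w_2(E)\ne w_2(N)$, then for a $C^\infty$--residual set of forms with small fibres, the transitions along Lagrangian 3--spheres realize infinitely many diffeomorphism types.
\end{itemize}
\end{corollary}

When $N$ is projective and $E$ is holomorphic, the manifolds in (i) carry K\"ahler structures \cite[Corollary 1.3]{Ji}. So, for instance, no Lagrangian sphere in $K3\times\CP^1$ with a product form yields a non--K\"ahler diffeomorphism type. We do not treat non--spin bundles without small fibres. Nor do we treat bases with $\pi_1\neq1$, which Jiang allows for canonical spheres.

With no local model at hand, we extract the topology of a transition from its Gromov--Witten theory. In Section 2 we expand the WDVV equations and Getzler's relation at the point where the exceptional curve has area zero. In Section 3 we solve the resulting equations to leading order. Genus zero gives the cup product and genus one gives $p_1$. As in \cite{Ji}, the theorem of Wall and Jupp then applies. Theorem \ref{mt} and Corollary \ref{mc} are proved in Section 3.3.

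The expansion rests on the work of Li and Ruan \cite{LR}. Its leading terms in genus zero were described by Iritani and Xiao \cite{IX}, and the idea that its coefficients behave like open invariants is due to Gopakumar and Vafa \cite{GV}. Equation \eqref{O1} below is an open WDVV equation \cite{HS}. Its linear form \eqref{lin} is Dubrovin's second structure connection \cite{D}; see \cite{Al,AL} for the relation between open WDVV equations, superpotentials and periods.

\section{Gromov--Witten invariants of conifold transitions of $\CP^1$--bundles}

We use Gromov--Witten invariants of genus 0 and 1 together with the Kontsevich--Manin axioms \cite{KM,RT,Hi}.

Let $L\subset X$ be a Lagrangian 3--sphere. A conifold transition $Y$ is obtained by collapsing $L$ to a node and taking a small resolution, with exceptional curve $C$. Let $Y'\supset C'$ be the other one. By \cite[Section 2]{STY}, both are simply--connected symplectic manifolds with $b_3=0$. We have $H_2(Y)=H_2(X\setminus L)=H_2(Y')$, with $C'=-C$, and an exact sequence
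\[
0\to\Z C\to H_2(Y)\xrightarrow{\,p\,}H_2(X)\to0 .
\]
So the homology of $Y$ is torsion--free, and $H^2(X)$ is the annihilator of $C$ in $H^2(Y)$. Classes in $H^2(X)$ can be supported away from the surgery. Hence the cubic form and $p_1$ of $Y$ restrict to those of $X$. Also $c_1(Y)=c_1$. By Poincar\'e duality we regard $C$ as an element of $H^4(Y)$, and $p$ as a map $H^{\ge4}(Y)\to H^{\ge4}(X)$.

\begin{lemma}[Li--Ruan]\label{LR}
Let $b_1,\dots,b_n\in H^{\ge4}(Y)$, $n\geq0$, and $g\le1$.
\begin{itemize}
\item[(1)] For $\gamma\notin\Z C$, the invariants $\langle b_1,\dots,b_n\rangle_{g,\gamma}$ of $Y$ and $Y'$ agree. They vanish unless $\omega(p\gamma)>0$. Only finitely many such $\gamma$ with $\omega(p\gamma)$ below a given bound have nonzero invariants.
\item[(2)] For $\beta\ne0$, we have $\sum_{p\gamma=\beta}\langle b_1,\dots,b_n\rangle^Y_{g,\gamma}=\langle pb_1,\dots,pb_n\rangle^X_{g,\beta}$.
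\item[(3)] For $d>0$, we have $\langle\,\rangle^Y_{0,dC}=1/d^3$ and $\langle\,\rangle^Y_{1,dC}=1/(12d)$.
\end{itemize}
\end{lemma}

\begin{proof}
For projective 3--folds, (1) and (2) come from \cite[Theorems A and B]{LR}. We recall the argument, which is symplectic. Cut $X$, $Y$ and $Y'$ along the boundary of a Weinstein neighbourhood of $L$. Up to deformation, the outer piece is always the blowup $\widetilde Y$ of $Y$ along $C$, with divisor $Q=\CP^1\times\CP^1$ and $c_1(\widetilde Y)=c_1-Q$.

Apply the gluing formula \cite[Theorem D]{LR} with all insertions supported on $\widetilde Y$. If a curve meets $Q$ in $\ell\geq1$ points with total multiplicity $d$, the complex virtual dimension on $\widetilde Y$ falls short of the degree of the insertions by $2d-\ell>0$. So only connected curves in one piece, with no contact with $Q$, contribute.

Hence for $\gamma\notin\Z C$ the invariants of $Y$ and $Y'$ equal the relative invariants of $(\widetilde Y,Q)$ in the class $\gamma\in H_2(X\setminus L)$, and the invariants of $X$ are their sums. For the form cut from $X$, this class has area $\omega(p\gamma)$. Gromov compactness now gives (1) and (2). The classes $dC$ have area zero in $\widetilde Y$, so they receive only the local contribution, which is computed in \cite{V,GP}.
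\end{proof}

We need one property of the cohomology ring. Let $\xi=c_1(\cO_{\PP(E)}(1))$, so that $H^*(X)$ is a free $H^*(N)$--module on $1,\xi$.

\begin{lemma}\label{ring}
Let $R\in H_2(X)$ be primitive and let $R^\perp\subset H^2(X)$ be its annihilator. If $R=F$ or $b_2(N)\ge2$, then $R^\perp\cdot H^2(X)=H^4(X)$, with integer coefficients.
\end{lemma}

\begin{proof}
For $R=F$ we have $R^\perp=H^2(N)$, and the claim follows from unimodularity. Let $b_2(N)\geq 2$. If the claim fails, there are a prime $l$ and a nonzero $w\in H^2(X;\Z/l)$ with $w\cdot R^\perp\cdot H^2(X)=0$. Then the form $(x,x')\mapsto wxx'$ has rank at most one.

If $w(F)\ne0$, its restriction to $H^2(N;\Z/l)$ is nondegenerate, a contradiction. If $w(F)=0$, choose $y\in H^2(N)$ with $wy\ne0$. Then $wy^2=0$ and $wy\xi\neq0$, so the rank is again at least two.
\end{proof}

Fix a total order $\prec$ on the group $H_2(N;\Q)$ such that $\eta(B)>0$ implies $B\succ0$. For example, compare first by $\eta$ and then lexicographically.

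The map $\pi_*$ is injective on the set of classes with $c_1(\beta)=w$, and so orders this set. Let $\Lambda_w$ consist of the formal sums $\sum n_\beta q^\beta$ over this set with $n_\beta\in\Q$ and well--ordered support. We call $w$ the \textsl{weight}. These are Hahn series, so $\Lambda=\bigoplus_{w\in\Z}\Lambda_w$ is a graded ring whose nonzero homogeneous elements are invertible. By \eqref{eta} and Gromov compactness, generating series of invariants with fixed insertions belong to $\Lambda$. A class $x\in H^2(X;\Q)$ acts on $\Lambda$ by the derivation $\delta_xq^\beta=x(\beta)q^\beta$.

\begin{lemma}\label{pos}
For a standard form, $\langle\pt\rangle^X_{0,F}=1$ and $\langle\pt\rangle^X_{1,F}=0$. Suppose $X$ has a nonzero genus $g$ invariant in the class $\beta$. If $\omega$ has small fibres, or if (c) holds and $g=0$, then $\pi_*\beta\succeq0$.
\end{lemma}

\begin{proof}
Thurston forms tame an almost complex structure for which $\pi$ is holomorphic. The only curve of class $F$ through a point is then the fibre, which is regular. In genus one, the moduli space through a point is $\overline{\mathcal M}_{1,1}\times\CP^1$. Its obstruction bundle is the sum of two copies of the dual Hodge bundle, whose Euler class is zero (cf.\ \cite{P}).

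If $\omega$ has small fibres, perform Thurston's construction with a form on $N$ in the class $\eta$. Projecting curves to $N$ shows that $\pi_*\beta=0$ or $\eta(\pi_*\beta)>0$.

Now assume (c). The ring $H^*(X;\Q)$ is generated by $H^2$. By the recursion in the first reconstruction theorem \cite{KM}, it suffices to treat classes with nonzero three--point invariants. These have $c_1(\beta)\in\{0,2,4,6\}$. If $c_1(\beta)=0$ and $\beta\neq0$, then $\eta(\pi_*\beta)=\omega(\beta)>0$. Among the classes with $c_1(\beta)>0$, the ratio $\pi_*\beta/c_1(\beta)$ attains a minimum. Suppose that this minimum is negative.

The minimizing classes are multiples of one primitive class $R\ne\pm F$. By minimality, discarding all other nonzero classes from the small quantum product leaves an associative product $\star$, different from the cup product. By the divisor axiom, elements of $V=R^\perp\otimes\Q$ multiply classically. Choose $x\in H^2(X)$ with $x(R)=1$. Since $c_1$ is even, $x\star x=x^2+n\cdot1$ for some $n\in\Lambda_2$.

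Take $v_0\in V$ with $v_0(F)\ne0$. Multiplication by $v_0$ is injective on $V\cap H^2(N;\Q)$, so $\dim V\cdot V\ge b_2(N)-1\ge2$. Since $\dim V=b_4(X)-1$, some nonzero $v\in V$ has $vx\in V\cdot V$. Then
\[
vx^2=(vx)\star x=v\star(x\star x)=vx^2+nv,
\]
so $n=0$. Thus any two elements of $H^2$ multiply classically. By Lemma \ref{ring}, every class of degree at least 4 is a sum of products of elements of $V$ with one element of $H^2$. Hence $\star$ is the cup product, a contradiction.
\end{proof}

Choose $z\in H^2(Y;\Q)$ with $z(C)=1$. Put $H=H^*(X;\Q)$, and embed it in $H^*(Y;\Q)$ by lifting $H^4$ to the annihilator of $z$. This gives an orthogonal decomposition
\[
H^*(Y;\Q)=H\oplus(\Q z\oplus\Q C).
\]
Write a general element as $\tau+tz+sC$ with $\tau\in H$.

In the genus 0 and genus 1 potentials $\cF,\cG$ of $Y$, a class $\gamma$ contributes a factor $e^{tz(\gamma)}$. We give it the Novikov weight $q^{p\gamma}$. By Lemma \ref{LR}(3), the multiples of $C$ contribute
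\[
\frac{e^t}{1-e^t}=-\frac1t-\frac12+O(t)
\]
to $\cF_{ttt}$, and one twelfth of this to $\cG_t$. By Lemma \ref{LR}(1), the coefficient of each $q^\beta$ in the WDVV and Getzler relations is, at each order in $(\tau,s)$, an identity of rational functions of $e^t$. We may therefore expand it at $t=0$. Omitting a quadratic polynomial in $t$ from $\cF$ and a constant from $\cG$, we write
\begin{align*}
\cF&=-\tfrac12t^2\log t+\Phi+t\,\Omega+\tfrac12t^2\,\Theta+\tfrac16t^3\,\Xi+O(t^4),\\
\cG&=-\tfrac1{12}\log t+\Psi+t\,\Gamma+O(t^2).
\end{align*}
By Lemma \ref{LR}(2), $\Phi(\tau)$ and $\Psi(\tau)$ are the potentials of $X$. In particular they do not depend on $s$. The other coefficients lie in $\Lambda[[\tau,s]]$. For $x,x'\in H^2(X)$, the values of $\Omega_{xx'}$, $\Theta_x$, $\Xi$, $\Gamma$ at the origin $\tau=s=0$ have weight zero. Their $q^0$--terms are, respectively,
\begin{equation}\label{classical}
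zxx',\qquad z^2x,\qquad z^3-\tfrac12,\qquad-\tfrac1{24}\bigl(c_2(Y)z+1\bigr).
\end{equation}
Here and below subscripts denote derivatives. A repeated index $i$ is contracted with the Poincar\'e pairing of $H$. Let $*$ be the big quantum product of $X$, and set
\[
W=\Omega_s,\qquad U=\Theta_s.
\]
The derivative $W_1$ along the unit is $1$. At the origin, $W$ and $U$ have weight 1, $W_s$ and $U_s$ have weight 2, and $W_b$ has weight $j$ for $b\in H^{2j}$.

\begin{lemma}\label{eqs}
For $a,b\in H$ and $u\in H\oplus\Q C$,
\begin{gather}
W_{a*b}+\Omega_{ab}W_s=W_aW_b,\label{O1}\\
\Theta_uW_s+\Omega_{ui}W^i+W_{us}=0,\label{O2}\\
\Theta_iW^i_a+\Xi W_{as}-\tfrac12U_{as}=\Theta_{ai}W^i+\Xi_aW_s+\Omega_{ai}U^i+\Theta_aU_s.\label{O3}
\end{gather}
Moreover, at the origin,
\begin{equation}\label{O4}
24\,(W_s\Gamma+W^i\Psi_i)=4\,(\Theta_iW^i+\Xi W_s)+3U_s+U^2-W^i_i .
\end{equation}
\end{lemma}

\begin{proof}
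Let $\circ$ be the quantum product of $Y$. The $z$-- and $C$--components of $v\circ w$ are $\cF_{vws}$ and $\cF_{vwt}$. We use throughout
\begin{equation}\label{orders}
\cF_s=tW+\tfrac12t^2U+\tfrac16t^3\Xi_s+\cdots,\quad
\cF_{ttt}=-t^{-1}+\Xi+O(t),\quad \cG_s=t\Gamma_s+\cdots .
\end{equation}
Only pure $t$--derivatives of $\cF$ and $\cG$ have poles.

Equation \eqref{O1} is the WDVV equation $(a\circ b,z\circ C)=(a\circ z,b\circ C)$ at $t=0$. The equation $(z\circ z,u\circ C)=(z\circ u,z\circ C)$ reads
\[
\cF_{tti}\cF^i_{us}+\cF_{ttt}\cF_{uss}=\cF_{tui}\cF^i_{ts}+\cF_{ttu}\cF_{tss}.
\]
Its terms of order $t^0$ and $t^1$ give \eqref{O2} and \eqref{O3}.

For \eqref{O4} we use Getzler's relation \cite{Ge} in the form of \cite[Section 6]{DZ}. Write $\cG(\cdot,\cdot)$ and $\cF(\cdot,\dots,\cdot)$ for the tensors of higher derivatives. Let Greek indices and the gradient $\nabla$ refer to $H^*(Y;\Q)$, and put $T=\cF^\mu_\mu$. For every constant vector $v$,
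\begin{multline*}
3\cG(v\circ v,v\circ v)-4\cG(v\circ v\circ v,v)-\cF(v\circ v,v,v,\nabla\cG)+2\cF(v,v,v,v\circ\nabla\cG)\\
+\tfrac16\cF(v,v,v,\nabla T_v)+\tfrac1{24}\cF(v,v,v,v,\nabla T)-\tfrac14\cF_{vv\mu\nu}\cF_{vv}^{\mu\nu}=0.
\end{multline*}
Put $v=z+\epsilon a$ and take the coefficient of $\epsilon$. Omitting terms regular at $t=0$, this is
\begin{align*}
&12\cG(z\circ z,z\circ a)-4\cG(z\circ z\circ z,a)-12\cG(z\circ z\circ a,z)\\
&-2\cF(z\circ a,z,z,\nabla\cG)-2\cF(z\circ z,z,a,\nabla\cG)\\
&+2\cF(z,z,z,a\circ\nabla\cG)+6\cF(z,z,a,z\circ\nabla\cG)
+\tfrac16\cF_{tttt}T_{as}-\cF_{tttt}\cF_{tass}.
\end{align*}
We compute its residue. Let $K$ be the left side of \eqref{O3}, and put
\begin{gather*}
J=\Theta_{ai}W^i+\Xi_aW_s,\qquad P=W_a\Gamma_s,\\
Z_1=W_s\Gamma_a+W^i\Psi_{ia},\qquad Z_2=W_{as}\Gamma+W_a^i\Psi_i.
\end{gather*}
Thus $\Omega_{ai}U^i+\Theta_aU_s=K-J$. Modulo regular terms,
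\[
z\circ z=-C/t,\qquad z\circ z\circ a=-W_aC/t,\qquad z\circ z\circ z=-(z\circ C+UC)/t.
\]
The logarithmic part of $\cG$ has gradient $-C/(12t)$. Its contribution to the first three terms is
\[
t^{-2}\bigl(\cF_{tts}\cF_{tas}-(z\circ z,a\circ C)\bigr)=-t^{-2}\bigl(\cF_{tti}\cF^i_{as}+\cF_{ttt}\cF_{ass}\bigr).
\]
Using \eqref{orders}, we find the following residues for the first seven terms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{term}&\text{regular part of }\cG&\text{logarithmic part of }\cG\\\hline
1,2,3&-12P+4Z_1+12P&-K\\
4&-2P&\frac16(K-J+W_a\Xi_s)\\
5&2Z_2&\frac16(K-\frac12U_{as}+UU_a)\\
6&2Z_2+2P&-\frac16(\frac12U_{as}+W_a\Xi_s)\\
7&0&-\frac12(J+UU_a)
\end{array}
\]
Since $T=\cF^i_i+2\cF_{ts}$, the last two terms have residues $\frac16(W^i_{ia}+2U_{as})$ and $-U_{as}$. Adding up,
\[
24(Z_1+Z_2)=4(K+J)+5U_{as}+2UU_a-W^i_{ia}.
\]
Now $K+J=\partial_a(\Theta_iW^i+\Xi W_s)-\frac12U_{as}$. So the two sides of \eqref{O4} have the same derivative along $a$. Take $a=c_1$. Both sides have weight 2 at the origin, so by the divisor axiom $\partial_{c_1}$ multiplies their values there by 2. This proves \eqref{O4}.
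\end{proof}

\section{Topology of the conifold transitions}

In Section 3.1 we list the invariants of the manifolds in Theorem \ref{mt}. In Section 3.2 we show that every transition has invariants from this list. This is Lemma \ref{ml}, the main step. Section 3.3 contains the proofs of the results in the Introduction.

\subsection{Invariants of the model manifolds}

By Wall \cite{W} and Jupp \cite{Ju}, a closed oriented simply--connected smooth 6--manifold with torsion--free homology is determined by $b_3$, the cubic form on $H^2$, the linear form $p_1$ and the class $w_2$. So the following data determine a diffeomorphism type.

\begin{definition}\label{type}
Let $\kappa=\pm1$, and let $R$ be either $F$ or a class with $c_1(R)=1$. A manifold $M$ as above has \textsl{type $(R,\kappa)$} if $b_3(M)=0$ and there is an identification $H^2(M)=H^2(X)\oplus\Z z$ with the following properties. The cubic form and $p_1$ restrict to those of $X$, the class $w_2(M)$ equals $w_2(X)$, and for $x,x'\in H^2(X)$:
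\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&zxx'&z^2x&z^3&p_1z\\\hline
R=F&\kappa\,x(R)x'(R)&-x(R)&(1+\kappa)/2&2+2\kappa\\
c_1(R)=1&\kappa\,x(R)x'(R)&-2x(R)&(1+7\kappa)/2&2+5\kappa
\end{array}
\]
\end{definition}

\begin{example}\label{models}
For $y,y'\in H^2(N)$, the invariants of $\PP(E)$ are \cite[Example 3.1]{Ji}
\begin{gather*}
\xi^3=c_1(E)^2-c_2(E),\qquad \xi^2y=-c_1(E)y,\qquad \xi yy'=yy',\\
p_1\xi=3\sigma(N)+c_1(E)^2-4c_2(E),\qquad p_1y=0,\qquad w_2=w_2(N)+w_2(E).
\end{gather*}

\textbf{(i)} Let $\xi_k$ be the corresponding class on $\PP(E_k)$. These formulas show that $\PP(E_1)$ has type $(F,-1)$, via $\xi\mapsto\xi_1$, $y\mapsto y$, $z=-e$.

The exceptional divisor $D$ of $\PP(E_2)\sharp\overline{\CP^3}$ has $D^3=1$ and $p_1D=4$. So this manifold has type $(F,1)$, via $\xi\mapsto\xi_2-D$, $y\mapsto y$, $z=D$.

\textbf{(ii)} Let $D$ be the exceptional divisor of $X_A$. For classes $x,x'$ pulled back from $X$, the blowup formulas give
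\[
Dxx'=0,\quad D^2x=x(A),\quad D^3=p_1D=3,\quad p_1(X_A)x=p_1(X)x+3x(A),
\]
and $w_2(X_A)=w_2(X)+D$. Hence $X_A$ has type $(A,-1)$, via $x\mapsto x-x(A)D$, $z=-D$.

On the negative section $C_0\subset D$, the classes $x-x(A)D$ vanish and $z(C_0)=1$. For $w\in H^2(X_A)$, the flop along $C_0$ changes $w^3$ by $-w(C_0)^3$ and $p_1w$ by $-4w(C_0)$. It preserves $w_2$. Replacing $z$ by $-z$, we see that $X'_A$ has type $(A,1)$.
\end{example}

\subsection{Invariants of a conifold transition along an arbitrary sphere}

\begin{lemma}\label{ml}
Under the hypotheses of Theorem \ref{mt}, there is a class $R\in\{F\}\cup\cA(\omega)$ such that the two transitions along $L$ have types $(R,1)$ and $(R,-1)$.
\end{lemma}

The class $R$ is read off from $W(0)\in\Lambda_1$. By Lemma \ref{LR}(2), neither $W(0)$ nor $W_s(0)$ depends on the choice of $z$. A class with $c_1=1$ has nonzero image in $H_2(N)$, so there are two cases.

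\begin{description}
\item[Case I.] Every class $\beta$ in the support of $W(0)$ has $\pi_*\beta\succ0$. This includes $W(0)=0$. Put $R=F$.
\item[Case II.] The least class $A$ in the support of $W(0)$ has $\pi_*A\prec0$. Put $R=A$.
\end{description}

In Case II, Lemma \ref{LR}(1) and \eqref{eta} give $A\in\cA(\omega)$. So this case occurs only under hypothesis (a).

Put $r=c_1(R)$, $m=2/r$ and $q=q^R$. Define
\[
\nu(\beta)=\pi_*\beta-\frac{c_1(\beta)}{r}\,\pi_*R.
\]
This homomorphism has kernel $\Z R$. Let $\fo\subset\Lambda$ be the subring of series supported in $\nu\succeq0$, and $\fm\subset\fo$ the ideal of series supported in $\nu\succ0$. Then $\fo/\fm=\Q[q^{\pm1}]$, and homogeneous elements of $\fo\setminus\fm$ are units of $\fo$. We write $\equiv$ for coefficientwise congruence modulo $\fm$.

By construction, $W(0)\equiv0$ in Case I and $W(0)$ is a unit in Case II. A class with $c_1(\beta)=0$ and $\omega(\beta)>0$ has $\nu(\beta)\succ0$. So the values of $\Omega_{xx'},\Theta_x,\Xi,\Gamma$ at the origin lie in $\fo$, and are congruent to the numbers \eqref{classical}.

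A class with a nonzero genus zero invariant on $X$ has $c_1(\beta)\ge0$ and, by Lemma \ref{pos}, $\pi_*\beta\succeq0$. So $*$ is defined over $\fo[[\tau]]$. Modulo $\fm$, only multiples of $F$ contribute in Case I, and only $\beta=0$ contributes in Case II. Put
\[
V=R^\perp\otimes\Q,\qquad \fa=V\oplus H^4\oplus H^6\subset H,
\]
and fix $h\in H^2(X)$ with $h(R)=1$. By Lemma \ref{ring}, $\fa=V\cdot H$. By the divisor axiom, $v*b\equiv vb$ for $v\in V$. Hence $\fa$ and its powers are nilpotent ideals for $*$ modulo $\fm$. At $\tau=0$, the quotient by $\fa$ has basis $1,h$, and in it
\begin{equation}\label{quot}
c_1=rh,\qquad h*h\equiv\varepsilon,\qquad\text{where }\varepsilon=\begin{cases}q&\text{in Case I,}\\0&\text{in Case II.}\end{cases}
\end{equation}
In both cases $W(0)-c_1$ is invertible in this quotient. So the determinant of quantum multiplication by $W(0)-c_1$ on $H$ is a unit of $\fo$.

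\begin{lemma}\label{integral}
The element $W_s(0)$ is a unit of $\fo$. The class $z$ can be chosen so that $W$, $\Omega_{ab}$, $\Theta_a$ and $U$ lie in $\fo[[\tau,s]]$ for all $a,b\in H$, and
\[
W_b\equiv\Omega_{ab}\equiv\Theta_b\equiv U_b\equiv0\qquad\text{for }a\in H,\ b\in\fa .
\]
\end{lemma}

\begin{proof}
Suppose $W_s(0)=0$. Since $W_{c_1}(0)=W(0)$, equation \eqref{O1} says that at the origin the covector $b\mapsto W_b$ vanishes on $(W-c_1)*H$. This contradicts $W_1=1$. So we may define covectors $I$ and $I'$ on $H$, over $\Lambda[[\tau,s]]$, by
\[
I(b)=W_b/W_s,\qquad I'=W_s^{-1}\partial_sI .
\]

\textsl{Step 1: a linear system.} Equation \eqref{O1} reads $I(a*b)+\Omega_{ab}=W_aI(b)$. Differentiate it in $s$, and use $W_{ab}=W_{as}I(b)+W_s\partial_aI(b)$. This gives the first of the equations
\begin{equation}\label{lin}
\partial_aI(b)=I'\bigl((W_a-a)*b\bigr),\qquad I(\mu b)=I'\bigl((W-\cE)*b\bigr).
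\end{equation}
In the second, $\mu$ acts on $H^{2j}$ by $j-2$, and $\cE=c_1+\sum(1-j)\tau_j$, where $\tau_j$ is the component of $\tau$ in $H^{2j}$. The second equation follows from the first and the dimension axiom, which gives
\[
(\partial_\cE-s\partial_s)W=W,\qquad(\partial_\cE-s\partial_s)I(b)=I(\mu b).
\]

\textsl{Step 2: the value at the origin.} In this step everything is evaluated at the origin. By \eqref{lin} and the divisor axiom,
\begin{equation}\label{ode}
\delta_vI=I\circ M_v\quad(v\in V),\qquad M_vb=\mu\bigl((W-c_1)^{-1}*(W_v-v)*b\bigr).
\end{equation}
Since $\delta_v\fo\subset\fm$, we have $W_v=\delta_vW\equiv0$. So $M_v$ is defined over $\fo$, and modulo $\fm$ it maps $\fa^j$ into $\fa^{j+1}$. In particular it is nilpotent modulo $\fm$.

Consider any nonzero solution of \eqref{ode}, and take the part of it on which $\nu$ is least. This part is supported on one coset $\beta+\Z R$. It is therefore an eigenvector of the reduction of each $M_v$, with eigenvalue $v(\beta)$. Hence $v(\beta)=0$ for all $v\in V$, that is, $\nu(\beta)=0$. We have shown:
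\begin{equation}\label{key}
\text{every nonzero solution of \eqref{ode} has entries in $\fo$, not all in $\fm$.}
\end{equation}

In particular $I$ has entries in $\fo$, and by \eqref{lin} so has $I'$. As $\delta_vI\equiv0$, the first equation in \eqref{lin} shows that $I'\equiv0$ on $V\cdot H=\fa$. The second then gives $I\equiv0$ on $\mu\fa=V\oplus H^6$.

On $H^4$ the covector $I$ has weight zero. So there is $x\in H^2(X;\Q)$ with $I(b)\equiv xb$ for $b\in H^4$. Regard $x$ as a constant covector supported on $H^4$. Then $x\circ\mu=0$, so $I-x$ also solves \eqref{ode}. It is nonzero, since $I(1)=1/W_s$. It vanishes modulo $\fm$ on $\fa$, and $I(h)=W_hI(1)$ with $W_h\in\fo$. By \eqref{key}, $I(1)\notin\fm$. Hence $W_s(0)$ is a unit.

Replace $z$ by $z+x$. This changes the lift of $b\in H^4$ by $-(xb)C$, and so replaces $I$ by $I-x$. We now have $I\equiv0$ on $\fa$ at the origin.

\textsl{Step 3: higher derivatives.} We have $W_s=1/I(1)$ and $W_a=I(a)/I(1)$. Together with \eqref{lin}, these express all first derivatives of $W$ and $I$ through $W$, $I$ and $*$. Only $I(1)$ and $W-\cE$ are inverted, and both are invertible over $\fo$ at the origin. By induction on the order, all Taylor coefficients of $W$ and $I$ lie in $\fo$.

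Modulo $\fm$, the operators in \eqref{lin} preserve $\fa$. So $I|_\fa$ satisfies a homogeneous linear system with zero initial value. It vanishes identically, which gives $W_b\equiv0$ for $b\in\fa$. The assertions on $\Omega_{ab}$ now follow from \eqref{O1}, and those on $\Theta_a$ and $U$ from \eqref{O2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ml}]
Choose $z$ as in Lemma \ref{integral}. Of two dual homogeneous basis vectors of $H$, one lies in $\fa$. Hence every term with a contracted index $i$ in \eqref{O2}--\eqref{O4} vanishes modulo $\fm$, except possibly $W^i\Psi_i$.

\textsl{The products $zxx'$ and $z^2x$.} Put $\kappa=zh^2\in\Q$. By Lemma \ref{integral} and \eqref{classical},
\begin{equation}\label{zxx}
zxx'=\kappa\,x(R)x'(R).
\end{equation}
At the origin $W\equiv rW_h$, and \eqref{O1} gives $\kappa W_s\equiv W_h^2-\varepsilon$. So $\kappa\ne0$, and
\begin{equation}\label{Ws}
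W_s(0)\equiv-q/\kappa\ \text{ in Case I},\qquad W_s(0)\equiv W(0)^2/\kappa\ \text{ in Case II}.
\end{equation}
On elements of $\fo$ of weight 2, the derivation $\delta_h$ acts modulo $\fm$ as multiplication by $m$. So \eqref{O2} gives $\Theta_h(0)\equiv-m$, and therefore
\begin{equation}\label{zzx}
z^2x=-m\,x(R).
\end{equation}

\textsl{The numbers $z^3$ and $c_2(Y)z$.} Write a prime for $W_s^{-1}\partial_s$. At the origin $\Xi_h\equiv0$, so \eqref{O3} with $a=h$ becomes $m\Xi W_s-\frac m2U_s\equiv-mU_s$. Thus
\begin{equation}\label{Xi}
z^3-\tfrac12\equiv\Xi(0)\equiv-\tfrac12U'(0).
\end{equation}

Next we check that the coefficient of $q^m$ in $(W^i\Psi_i)(0)$ is zero. This expression is the sum of $\Psi_\pt$ and of terms $W_b\Psi_x$ and $W_x\Psi_b$, with $x\in H^2$ and $b\in H^4$.
\begin{itemize}
\item We have $W_b\in\fm$, and $\Psi_x\in\fo$ since it is a generating series of weight zero.
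\item The series $\Psi_b$ has weight one. It vanishes under (c), and otherwise lies in $\fm$ by Lemma \ref{pos}.
\item The coefficient of $q^m$ in $\Psi_\pt$ is $\langle\pt\rangle_{1,F}$ in Case I and $\langle\pt\rangle_{1,2A}$ in Case II. Both vanish by Lemma \ref{pos}.
\end{itemize}
Taking the coefficient of $q^m$ in \eqref{O4} and using \eqref{Xi}, we get
\begin{equation}\label{Gam}
-c_2(Y)z-1\equiv\bigl(U'+U^2/W_s\bigr)(0).
\end{equation}

It remains to compute $U$. We work modulo $\fm$ on the line $\tau=0$, where $W'=1$. Put $f=I(1)=1/W_s$ and $g=I(h)$. Equation \eqref{O2} with $u=C$ gives $U=-W_{ss}/W_s=f'/f^2$. Hence
\[
U^2/W_s=(f')^2/f^3,\qquad U'=f''/f^2-2(f')^2/f^3.
\]
By \eqref{quot}, the second equation in \eqref{lin} becomes
\[
-2f=Wf'-rg',\qquad -g=Wg'-r\varepsilon f'.
\]

In Case I we have $W=g=0$ and $f=-\kappa/q$ at the origin. There the two equations give $g'=f$ and $f'=0$. The derivative of the second gives $f''=f/q$. So $U^2/W_s=0$ and $U'=-1/\kappa$ at the origin.

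In Case II we have $f=\kappa/W^2$ and $g=\kappa/W$ at the origin. The second equation says $(Wg)'=0$, so $g=\kappa/W$ along the whole line. The first then says $(W^2f)'=-\kappa/W$. At the origin this gives $f'=-3\kappa/W^3$ and $f''=11\kappa/W^4$. So $U^2/W_s=9/\kappa$ and $U'=-7/\kappa$ there.

Substituting in \eqref{Xi} and \eqref{Gam}, we obtain
\begin{equation}\label{values}
\begin{aligned}
&\text{Case I:}&2z^3&=1+1/\kappa,&\qquad c_2(Y)z&=-1+1/\kappa;\\
&\text{Case II:}&2z^3&=1+7/\kappa,&c_2(Y)z&=-1-2/\kappa.
\end{aligned}
\end{equation}

\textsl{Integrality.} Write $z=z_0+x_0$ with $z_0$ integral and $x_0\in H^2(X;\Q)$. By \eqref{zxx}, $z$ annihilates $R^\perp\cdot H^2(X)$. So $x_0$ takes integer values on this group, which is all of $H^4(X)$ by Lemma \ref{ring}. Hence $x_0$ and $z$ are integral, and $H^2(Y)=H^2(X)\oplus\Z z$.

In particular $\kappa\in\Z$, and \eqref{values} forces $\kappa=\pm1$ in both cases. Finally
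\[
p_1z=\bigl(c_1^2-2c_2(Y)\bigr)z=r^2\kappa-2c_2(Y)z .
\]
With \eqref{zxx}, \eqref{zzx} and \eqref{values}, this shows that $Y$ has type $(R,\kappa)$.

\textsl{The other transition.} For $Y'$ we replace $(z,C)$ by $(-z,-C)$. By Lemma \ref{LR}(1), $W(0)$ is unchanged and $W_s(0)$ changes sign. So $R$ is unchanged, and $\kappa$ changes sign by \eqref{Ws}.
\end{proof}

\subsection{Diffeomorphism types of the conifold transitions}

\begin{proof}[Proof of Theorem \ref{mt}]
By Lemma \ref{ml}, the two transitions have types $(R,-1)$ and $(R,1)$. By Example \ref{models} and the theorem of Wall and Jupp, we get (i) if $R=F$, and (ii) with $A=R$ if $R\in\cA(\omega)$.
\end{proof}

We now show that (ii) occurs. The spheres appear after a small non--exact deformation of the form; compare Harris \cite{Ha}.

\begin{lemma}\label{exist}
Let $b_2(N)\ge3$ and let $\omega_0$ have small fibres. Suppose $c_1(A)=1$ and $\omega_0(A)=0$. Then there are forms arbitrarily close to $\omega_0$ with a Lagrangian 3--sphere whose transitions are diffeomorphic to $X_A$ and $X_A'$.
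\end{lemma}

\begin{proof}
The class $A$ is represented by an embedded 2--sphere on which $\omega_0$ is exact. The trivial bundle $TS^2\otimes\mathbb C$ embeds in the restriction of $TX$. By Gromov's $h$--principle for subcritical isotropic embeddings \cite[Section 12.4]{EM}, $A$ is represented by an embedded isotropic sphere $S$. Its symplectic normal bundle $\mathcal N$ is a line bundle of degree $c_1(A)=1$.

Let $\rho=\pi|w|^2$ on $\mathcal N$. Let $\alpha$ be an angular form with $d\alpha=-\sigma$, where $\sigma$ is a form of total area 1 on $S$. By the isotropic neighbourhood theorem, near $S$ we may identify $(X,\omega_0)$ with $(T^*S\oplus\mathcal N,\ \omega_{\rm can}+d(\rho\alpha))$. Choose a closed form $\theta$ in the class $c_1$ which equals $\sigma$ near $S$.

For small $\epsilon>0$, the form $\omega=\omega_0+\epsilon\theta$ has small fibres, and
\[
\omega|_{0\oplus\mathcal N}=d\rho\wedge\alpha+(\epsilon-\rho)\sigma.
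\]
So the circle bundle $L=\{\rho=\epsilon\}\subset\mathcal N$ is a Lagrangian 3--sphere.

It bounds the disc bundle $\Sigma=\{\rho\le\epsilon\}$. The interior of $\Sigma$ defines a class $z_0\in H^2(X\setminus L)=H^2(Y)$ with $z_0(C)=\pm1$. A class $x\in H^2(X)=H^2(X,L)$ restricts on $(\Sigma,L)$ to $x(A)$ times the Thom class. Hence $z_0xx'=x(A)x'(A)$.

Let $Y$ have type $(R,\kappa)$ as in Lemma \ref{ml}, and write $\pm z_0=z+x_0$ with $x_0\in H^2(X)$. For $y,y'\in H^2(N)$ we get
\[
\pm y(A)y'(A)-\kappa\,y(R)y'(R)=x_0(F)\,yy'.
\]
The left side is a form of rank at most two, and $b_2(N)\geq3$. So both sides vanish, and $\pi_*R=\pm\pi_*A\ne0$. Thus $R\in\cA(\omega)$, and $R$ is $A$ or $F-A$. As $\omega(F-A)>\frac12\omega(F)$ for small $\epsilon$, we conclude that $R=A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mc}]
If $w_2(E)=w_2(N)$, then $X$ is spin and $\cA(\omega)$ is empty. So (1) follows from Theorem \ref{mt} under hypothesis (c).

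For (2), we first show that the diffeomorphism type of $X_A$ determines $|B^2|$, where $B=\pi_*A\neq0$. By Example \ref{models}, the cube of $\alpha\xi+y+tD$ is
\[
\alpha^3\xi^3-3\alpha^2c_1(E)y+3\alpha y^2+3t^2\bigl(\alpha\,\xi(A)+y(B)\bigr)+3t^3.
\]
At a singular point of this complex projective cubic, we have $2\alpha y=\alpha^2c_1(E)-t^2B$. The singular points with $\alpha=0$ form the quadric $\{\alpha=t=0,\ y^2=0\}$. It has positive dimension and spans $H^2(N;\mathbb C)$. For $\alpha=1$, the class $y$ is determined by $t$, and the $t$--derivative gives a nonzero polynomial equation for $t$. So there are only finitely many other singular points.

Hence a diffeomorphism between two manifolds of the form $X_A$ preserves $H^2(N)$. It also preserves $H^2(N)\oplus\Z D$, which is the annihilator of $H^2(N)\cdot H^2(N)$. Up to sign, it therefore preserves the form $\xi yy'=yy'$ and the functional $D^2y=y(B)$. These determine $|B^2|$.

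Let $\mathcal U_n$ be the set of forms with small fibres having a transition diffeomorphic to some $X_A$ with $|(\pi_*A)^2|\ge n$. Since $H^2(S^3)=0$, Moser's argument shows that a Lagrangian sphere and its Weinstein neighbourhood persist under small changes of the form. So $\mathcal U_n$ is open.

To see that it is dense, take a nonempty open set of forms with small fibres. Their classes fill an open set $O\subset H^2(X;\mathbb R)$. The nonzero $u\in H_2(X;\mathbb R)$ with $u^\perp\cap O\ne\emptyset$ form an open cone. This cone meets $\ker c_1$, which $\pi_*$ maps isomorphically onto $H_2(N;\mathbb R)$. So it contains an integral class $u$ with $c_1(u)=0$ and $(\pi_*u)^2\neq0$.

As $X$ is not spin and $c_1(F)=2$, there is a class $A_0$ with $c_1(A_0)=1$. For large $j$, the class $A=A_0+ju$ lies in the cone and has $|(\pi_*A)^2|\ge n$. By Lemma \ref{exist}, $\mathcal U_n$ meets the given open set.

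Thus $\bigcap_n\mathcal U_n$ is residual. Every form in it has transitions of infinitely many diffeomorphism types.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} A. Alcolado, Extended Frobenius manifolds and the open WDVV equations, Ph.D. thesis, McGill University, 2017.
\bibitem{AL} A. Arsie and P. Lorenzoni, Superpotentials for F--manifolds and bi--flat F--structures on the orbit spaces of reflection groups, arXiv:2611.29736.
\bibitem{B} P. Biran, Lagrangian non--intersections, Geom. Funct. Anal. 16 (2006), 279--326.
\bibitem{CS} A. Corti and I. Smith, Conifold transitions and Mori theory, Math. Res. Lett. 12 (2005), 767--778.
\bibitem{D} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.
\bibitem{DZ} B. Dubrovin and Y. Zhang, Bihamiltonian hierarchies in 2D topological field theory at one--loop approximation, Comm. Math. Phys. 198 (1998), 311--361.
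\bibitem{EM} Y. Eliashberg and N. Mishachev, Introduction to the $h$--principle, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.
\bibitem{Ge} E. Getzler, Intersection theory on $\overline{\mathcal M}_{1,4}$ and elliptic Gromov--Witten invariants, J. Amer. Math. Soc. 10 (1997), 973--998.
\bibitem{GV} R. Gopakumar and C. Vafa, On the gauge theory/geometry correspondence, Adv. Theor. Math. Phys. 3 (1999), 1415--1443.
\bibitem{GP} T. Graber and R. Pandharipande, Localization of virtual classes, Invent. Math. 135 (1999), 487--518.
\bibitem{HSY} F. Hao, Y. Su and J. Yang, Diffeomorphism types of simply connected 3--dimensional Mori fibre spaces, arXiv:2604.23180.
\bibitem{Ha} R. M. Harris, Distinguishing between exotic symplectic structures, arXiv:1102.0517.
\bibitem{Hi} A. Hirschi, Properties of Gromov--Witten invariants defined via global Kuranishi charts, Ann. H. Lebesgue 8 (2025), 811--871.
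\bibitem{HS} A. Horev and J. Solomon, The open Gromov--Witten--Welschinger theory of blowups of the projective plane, arXiv:1210.4034.
\bibitem{IX} H. Iritani and J. Xiao, Extremal transition and quantum cohomology: examples of toric degeneration, arXiv:1504.05013.
\bibitem{Ji} Y. Jiang, Topology of certain symplectic conifold transitions of $\CP^1$--bundles, arXiv preprint, February 2015.
\bibitem{Ju} P. Jupp, Classification of certain 6--manifolds, Proc. Camb. Phil. Soc. 73 (1973), 293--300.
\bibitem{KM} M. Kontsevich and Yu. Manin, Gromov--Witten classes, quantum cohomology, and enumerative geometry, Comm. Math. Phys. 164 (1994), 525--562.
\bibitem{LR} A.-M. Li and Y. Ruan, Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3--folds, Invent. Math. 145 (2001), 151--218; arXiv:math/9803036.
\bibitem{McS} D. McDuff and D. Salamon, Introduction to symplectic topology, second edition, Oxford Univ. Press, 1998.
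\bibitem{P} R. Pandharipande, Hodge integrals and degenerate contributions, Comm. Math. Phys. 208 (1999), 489--506.
\bibitem{RT} Y. Ruan and G. Tian, Higher genus symplectic invariants and sigma models coupled with gravity, Invent. Math. 130 (1997), 455--516.
\bibitem{ST} I. Smith and R. P. Thomas, Symplectic surgeries from singularities, Turk. J. Math. 27 (2003), 231--250.
\bibitem{STY} I. Smith, R. P. Thomas and S.-T. Yau, Symplectic conifold transitions, J. Differential Geom. 62 (2002), 209--242.
\bibitem{V} C. Voisin, A mathematical proof of a formula of Aspinwall and Morrison, Compositio Math. 104 (1996), 135--151.
\bibitem{W} C. T. C. Wall, Classification problems in differential topology. V. On certain 6--manifolds, Invent. Math. 1 (1966), 355--374.
\end{thebibliography}
\end{document}
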